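\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}
\newcommand{\an}{{\rm an}}
\newcommand{\ddc}{dd^c}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bs}{\backslash}
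\let\phi\varphi

\begin{document}

\title{Likely intersections in Drinfeld modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that likely intersections exist, and are Zariski-dense, in Drinfeld modular varieties of generic characteristic. If $X$ and $Y$ are subvarieties of a moduli space of rank $r$ Drinfeld modules and $\dim X+\dim Y\geq r-1$, then the pairs of isogenous points are Zariski-dense in $X\times Y$. For products of Drinfeld modular varieties we prove that the obvious inequalities between dimensions are necessary and sufficient for the density of typical intersections with Hecke correspondences. The main step is an exact B\'ezout formula for the average number of intersection points in Drinfeld's upper half-space.
\end{abstract}

\noindent{\em 2020 Mathematics Subject Classification: 11G09, 14G35, 14G22.}

\section{Introduction}

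\subsection{Likely intersections in Shimura varieties}

The Zilber-Pink conjecture predicts that a subvariety of a Shimura variety rarely meets special subvarieties of less than complementary dimension. Its counterpart asks whether the intersections which a dimension count does allow really occur, and whether they are dense. Work on this question falls under three headings.

{\bf (A)} Special subvarieties over $\mathbb{C}$. Early density theorems are due to Colombo and Pirola \cite{CP} and to Chai \cite{Chai}. Baldi, Klingler and Ullmo \cite{BKU} made the density of typical intersections part of the Zilber-Pink framework. General criteria for it were proved by Eterovi\'c and Scanlon \cite{ES} and by Khelifa and Urbanik \cite{KU}.

{\bf (B)} Hecke translates over $\mathbb{C}$. Tayou and Tholozan \cite{TT} proved equidistribution theorems which also cover the intersections of one subvariety with the Hecke translates of another of complementary dimension.

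{\bf (C)} Reduction modulo $p$. The corresponding statement is the just-likely intersection conjecture \cite[Conjecture 1]{GHS}. It grew out of results of Chai and Oort \cite[Prop. 7.3]{CO}, Charles \cite{Charles} and Maulik, Shankar and Tang \cite{MST}, in which a curve is intersected with divisors. Asvin G.\ \cite{Asvin} treated products of modular curves, and Asvin G., He and Shankar \cite{GHS} treated certain curves on Hilbert modular surfaces. Both papers use partial Frobenius maps.

\subsection{Drinfeld modules}

For Drinfeld modular varieties, attention has so far gone to unlikely intersections; see Breuer \cite{Breuer}, Hubschmid \cite{Hubschmid}, and Binyamini, Novikov and Saettone \cite{BNS}. On the likely side, Hecke orbits of points are Zariski-dense \cite[\S4]{Breuer}, and \"Ulkem and Wei \cite{UW} have studied intersections between Hecke correspondences on the related moduli spaces of $\mathcal{D}$-elliptic sheaves. We know of no earlier existence theorem for arbitrary subvarieties in higher rank.

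Here we settle the question in generic characteristic, for all ranks, all coefficient rings and all subvarieties (see \S\ref{statements} for the statements). For instance, any two subvarieties $X,Y$ of complementary dimension have a Zariski-dense set of isogenous pairs. Likewise, on any surface in a moduli space of rank four, the Drinfeld modules with multiplication by a prescribed imaginary quadratic field are Zariski-dense. We make no claim in special characteristic.

Over $\mathbb{C}$ one moves a point of $Y$ onto a point of $X$ by an element of a real Lie group, and approximates this element by a rational one. The first step has no analogue for us. The group $\SL_r(K_\infty)$ is locally compact and $\Cinf$ is not, so the action on Drinfeld's upper half-space is far from transitive (compare the nowhere density results of Fu \cite{Fu}). Nor can one simply quote B\'ezout's theorem, since the moduli spaces are affine and all intersections might lie at the cusps.

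We show instead that B\'ezout's theorem holds on average over $\SL_r(K_\infty)$. Lift $X\times Y$ to the product of two upper half-spaces and average over all its translates. The result no longer refers to a lattice, so it may be studied modulo $\SL_r(\Fq[T])$, where $K_\infty=\Fq((1/T))$. For this lattice the diagonal is defined by $r$ explicit equations between modular forms. We thicken these equations to Monge-Amp\`ere measures, whose total mass is the B\'ezout number. An $L^2$ estimate for translations prevents this mass from escaping to the cusps, or to excess intersections, as the thickening shrinks.

The use of averaged translates to count intersections is familiar from integral geometry and from \cite{TT}. Non-archimedean kinematic formulas of a different kind, for compact groups and points over the local field, are proved in \cite{BKL}. Our local estimates adapt the Chern-Levine-Nirenberg inequality \cite{CLN}.

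\subsection{Layout}

Section \ref{S2} describes the moduli spaces and states the results. Section \ref{S3} lists what we need about Monge-Amp\`ere measures. In Section \ref{S4} we express the B\'ezout number as an invariant volume. Section \ref{S5} contains the estimates for averaged measures, and Section \ref{S6} applies them to the thickened diagonal. The proofs are completed in Section \ref{S7}.

\subsection{Notation and conventions}

Subvarieties are closed, irreducible and defined over $\Cinf$. Analytic spaces are Berkovich spaces over $\Cinf$. For background on Drinfeld modules we refer to \cite{DH,Drinfeld,Pink}.
\begin{itemize}
\item $K$ is a global function field, $\infty$ is a place of $K$, and $A\subset K$ is the ring of functions without poles outside $\infty$.
\item $F=K_\infty$ is the completion, with valuation ring $\CO$ and residue field $\Fq$.
\item $\Cinf$ is a completed algebraic closure of $F$.
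\item We write $F=\Fq((1/T))$ and $A_0=\Fq[T]$. The ring $A_0$ need not lie in $K$.
\item $|T|=q$, and $\log$ is taken to base $q$.
\item The parameters $a,a',b,s$ are positive integers.
\end{itemize}

\section{Drinfeld modular varieties}\label{S2}

\subsection{Uniformisation}\label{unif}

Let $r\geq2$, and let $\Omega^r\subset\BP^{r-1,\an}$ be the complement of the $F$-rational hyperplanes. We represent a point of $\Omega^r$ by a column $\xi$ of homogeneous coordinates, and put $\xi(v)=v\xi$ for a row $v\in F^r$. Let $\omega$ be the line bundle on $\Omega^r$ whose sections are the functions of $\xi$ that are homogeneous of degree $-1$.

Fix a non-constant $t\in A$. By a {\em Drinfeld modular variety of rank $r$} we mean a connected component $M$ of the moduli space over $\Cinf$ of rank $r$ Drinfeld $A$-modules with level-$t$ structure. Every other level is covered by one of these, so nothing is lost for questions about isogenies.

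There is a finitely generated $A$-module $\Lambda\subset K^r$ of rank $r$ such that $M^\an=\Gamma_M\bs\Omega^r$, where $\Gamma_M$ consists of the automorphisms of $\Lambda$ which are trivial on $\Lambda/t\Lambda$. The point $\xi$ corresponds to the lattice $\xi(t\Lambda)$, whose exponential we denote by $\exp_\xi$. The group $\Gamma_M$ is a lattice in $\SL_r(F)$. It acts freely on $\Omega^r(\Cinf)$, and the quotient map is \'etale.

The bundle $\omega$ descends to an algebraic line bundle on $M$. The reciprocals of the $t$-torsion points,
\[
u_v(\xi)=1/\exp_\xi(\xi(v)),\qquad 0\neq v\in\Lambda/t\Lambda,
\]
are nowhere vanishing algebraic sections of it. They define an injective morphism from $M$ to a projective space. Fix a projective compactification $\overline M$ to which this morphism extends. Then $\omega$ extends to a line bundle on $\overline M$ generated by the $u_v$. For a subvariety $X\subset M$ we put $\deg X=(\omega^{\dim X}\cdot\overline X)>0$.

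\subsection{Typical points}

Let $S=M_1\times\cdots\times M_m$ and $S'=M_1'\times\cdots\times M_m'$, where $M_j$ and $M_j'$ are Drinfeld modular varieties of the same rank $r_j$. Put
\[
n=\dim S=\sum_j(r_j-1),\qquad G=\prod_j\SL_{r_j}(F),\qquad \Omega=\prod_j\Omega^{r_j},\qquad \CX=\Omega\times\Omega .
\]
Then $(S\times S')^\an=\Gamma\bs\CX$ for a lattice $\Gamma\subset G^2$. For $h\in\prod_j\GL_{r_j}(F)$ let $\Delta_h\subset\CX$ be the graph of $h$. When $h\in\prod_j\GL_{r_j}(K)$, the image of $\Delta_h$ is a {\em Hecke correspondence}. At each of its points $(x,y)$, the Drinfeld modules $x_j$ and $y_j$ are isogenous for all $j$.

Let $Z\subset S\times S'$ be a subvariety, and let $\tZ\subset\CX$ be its full preimage.

\begin{Def}
A point of $Z(\Cinf)$ is {\em typical} if, for some $h\in\prod_j\GL_{r_j}(K)$, it lifts to a point of $\tZ\cap\Delta_h$ at which this intersection has dimension $\dim Z-n$.
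\end{Def}

For $I\subset\{1,\ldots,m\}$ let $\pr_I$ be the projection to $\prod_{j\in I}(M_j\times M_j')$. Write $\omega_j,\omega_j'$ for the bundles $\omega$ on $\overline M_j,\overline M{}'_j$. If $\dim Z=n$, the {\em B\'ezout number} of $Z$ is
\[
B(Z)=\overline Z\cdot\prod_{j=1}^m\Big(\sum_{k+l=r_j-1}c_1(\omega_j)^k\,c_1(\omega_j')^l\Big).
\]

\subsection{The main results}\label{statements}

\begin{Thm}\label{MainDensity}
For a subvariety $Z\subset S\times S'$ the following are equivalent.
\begin{enumerate}
\item $\dim\pr_I(Z)\geq\sum_{j\in I}(r_j-1)$ for every $I\subset\{1,\ldots,m\}$.
\item $Z$ contains a typical point.
\item The typical points are Zariski-dense in $Z$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{Pairs}
Let $X$ and $Y$ be subvarieties of Drinfeld modular varieties of rank $r$.
\begin{enumerate}
\item If $\dim X+\dim Y\geq r-1$, then the pairs of isogenous Drinfeld modules are Zariski-dense in $X\times Y$.
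\item Let $r'|r$, and let $K'/K$ be an extension of degree $r/r'$, not necessarily separable, with only one place above $\infty$. If $\dim X\geq r-r'$, then the Drinfeld modules whose endomorphism algebra contains $K'$ are Zariski-dense in $X$.
\end{enumerate}
\end{Cor}

Both bounds are sharp. Indeed, a very general complete intersection $X$ of smaller dimension avoids the countably many subvarieties in question.

We deduce these results from an integral formula. A {\em cutoff} for a discrete subgroup $\Gamma'\subset G^2$ is a continuous function $\kappa\geq0$ on $\CX$, with support proper over $\Gamma'\bs\CX$, such that $\sum_{\gamma\in\Gamma'}\kappa\circ\gamma=1$. Let $\kappa$ be a cutoff for $\Gamma$. If $\dim Z=n$, put
\[
I_Z(h)=\sum_z\kappa(z)\,i(z;\tZ\cdot\Delta_h),\qquad h\in G,
\]
where $z$ runs over the isolated points of $\tZ\cap\Delta_h$ and $i$ is the intersection multiplicity. Fix a Haar measure $dh$ on $G$.

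\begin{Thm}\label{MainBezout}
There is a constant $C_G>0$, depending only on $G$ and $dh$, such that every subvariety $Z\subset S\times S'$ of dimension $n$ satisfies
\[
\int_G I_Z(h)\,dh=C_G\,B(Z).
\]
\end{Thm}

This also gives a count for individual Hecke correspondences. Let $\Fl\nmid t$ be a prime of $A$. Let $\Gamma_M[1/\Fl]\subset\SL_r(K)$ be the group of elements which preserve $\bigcup_k\Fl^{-k}\Lambda$ and are trivial modulo $t$. Each $h$ in this group defines a correspondence
\[
T_h:(\Gamma_M\cap h^{-1}\Gamma_Mh)\bs\Omega^r\longrightarrow (M\times M)^\an,\qquad \xi\longmapsto(\xi,h\xi),
\]
of degree $\deg T_h=|\Gamma_M\bs\Gamma_Mh\Gamma_M|$.

\begin{Cor}\label{Count}
Let $X,Y\subset M$ be subvarieties with $\dim X+\dim Y=\dim M$. Let $N(h)$ be the number of isolated points of $T_h^{-1}(X\times Y)$, counted with multiplicity. As $h$ varies in $\Gamma_M[1/\Fl]$,
\[
\liminf_{\deg T_h\to\infty}\frac{N(h)}{\deg T_h}\geq\frac{\deg X\cdot\deg Y}{\deg M}.
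\]
\end{Cor}

\section{Monge-Amp\`ere measures}\label{S3}

\subsection{The formalism}

Our analytic spaces $W$ will be reduced, equidimensional, closed subspaces of open subsets of analytified varieties. In particular they have no boundary.

A {\em weight} on a line bundle $L$ is a function $\phi$ on the complement of the zero section of $L^\vee$, satisfying $\phi(\lambda\alpha)=\phi(\alpha)+\log|\lambda|$. We call $\phi$ {\em psh} if it is locally the maximum of finitely many {\em terms} $\frac1k\log|f|$, where the $f$ are local sections of positive powers $L^k$ without a common zero. So our psh weights are always piecewise linear. They are stable under sums, maxima and addition of rational constants. Weights on the trivial bundle are regarded as functions. A {\em PL function} is locally a difference of psh functions.

A {\em product of degree $k$} is an expression $\Phi=\ddc\phi_1\wedge\cdots\wedge\ddc\phi_k$ with psh weights $\phi_i$. If $k=\dim W$ it defines a measure on $W$. We use the following standard properties of these measures. The theory is developed by Chambert-Loir and Ducros \cite{CLD}, who also identify the measures with those defined by formal models \cite{CL,Gubler}.

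\begin{itemize}
\item[(M1)] The measure is a positive, locally finite sum of point masses, and it gives no mass to nowhere dense closed analytic subsets. It is local on $W$, and symmetric and additive in the $\phi_i$. By linearity we may allow PL functions among the $\phi_i$, and then obtain signed measures.
\item[(M2)] On an open set where $\phi$ is the maximum of at most $k$ terms, every product containing $(\ddc\phi)^k$ vanishes.
\item[(M3)] (Stokes, Poincar\'e-Lelong.) Let $\Phi$ have degree $\dim W-1$. Let $\chi,\psi$ be PL functions, with $\chi$ compactly supported, and let $f$ be an analytic function which is nowhere a zero divisor. Then
\[
\int_W\chi\,\ddc\psi\wedge\Phi=\int_W\psi\,\ddc\chi\wedge\Phi,\qquad
\int_{\dv f}\chi\,\Phi=\int_W\log|f|\,\ddc\chi\wedge\Phi .
\]
\item[(M4)] If $f$ is a finite morphism of degree $d$, then $f_*f^*\Phi=d\,\Phi$. Let $\Phi,\Phi'$ be products on $W,W'$ of total degree $\dim W+\dim W'$. Then $\Phi\wedge\Phi'$ vanishes on $W\times W'$ unless $\Phi$ has degree $\dim W$. In that case its image in the topological product is the product measure.
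\item[(M5)] If $W$ is projective and $\phi_i$ is a weight on $L_i$, the total mass is $(L_1\cdots L_{\dim W})$.
\end{itemize}

\subsection{Two estimates}

Suppose that $E\geq0$ is a proper psh function on $W$. For a product $\Phi$ of degree $\dim W-k$ we put
\[
\mu(W,\Phi,a)=\int_{\{E<a\}}\Phi\wedge(\ddc E)^k .
\]
We also put $\chi_a=\max(E,a+1)-\max(E,a)$. This function takes values in $[0,1]$. It equals $1$ where $E\leq a$, and vanishes where $E\geq a+1$.

\begin{Lem}\label{CLN}
Let $k\geq1$. There is a positive measure $\nu$ on $\{E<a+2\}$, of mass $2\mu(W,\Phi,a+2)$, with the following properties.
\begin{enumerate}
\item For all psh weights $\phi,\phi'$ on the same line bundle,
\[
\mu(W,\Phi\wedge\ddc\phi,a)\leq\mu(W,\Phi\wedge\ddc\phi',a+2)+\int|\phi-\phi'|\,d\nu .
\]
\item For all $f$ as in {\rm(M3)}, we have $\mu(\dv f,\Phi,a)\leq\int\big|\log|f|\big|\,d\nu$.
\end{enumerate}
\end{Lem}

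\begin{proof}
Put $\Psi=\Phi\wedge(\ddc E)^{k-1}$, and let $\nu$ be the restriction to $\{E<a+2\}$ of
\[
\big(\ddc\max(E,a)+\ddc\max(E,a+1)\big)\wedge\Psi .
\]
Each maximum differs from $E$ by a function with compact support in $\{E<a+2\}$. So (M3), with $\psi=1$, gives the stated mass. Moreover $|\ddc\chi_a\wedge\Psi|\leq\nu$. Both inequalities now follow from (M3) with $\chi=\chi_a$, taking $\psi=\phi-\phi'$ for the first.
\end{proof}

\begin{Lem}\label{heights}
Let $W$ be a projective variety of dimension $d$. Let $\phi_0$ be a psh weight on $L_0$, and let $f$ be a non-zero section of $L_0^k$ such that $R=\phi_0-\frac1k\log|f|\geq0$. For $1\leq i\leq d$ let $\phi_i,\phi_i'$ be psh weights on $L_i$ with $|\phi_i-\phi_i'|\leq b$. Then
\[
\int R\,\bigwedge_i\ddc\phi_i'\leq\int R\,\bigwedge_i\ddc\phi_i+Cb,
\]
where $C$ depends only on $W$ and the line bundles.
\end{Lem}

\begin{proof}
The truncation $\min(R,a)=\phi_0-\max(\frac1k\log|f|,\phi_0-a)$ is a difference of two psh weights on $L_0$. By (M3) and (M5), replacing one $\phi_i$ by $\phi_i'$ changes its integral by at most $2b\,(L_0\cdot\prod_{l\neq 0,i}L_l)$. Replace the weights one at a time, and let $a\to\infty$.
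\end{proof}

\section{Invariant volumes}\label{S4}

\subsection{The invariant weight}

A point $\xi\in\Omega^r$ defines a norm $v\mapsto|\xi(v)|$ on $F^r$, up to scaling. This gives the usual continuous, proper and equivariant map from $\Omega^r$ to the Bruhat-Tits building. For a basis $\mathbf v=(v_1,\ldots,v_r)$ of $F^r$ put
\[
H_{\mathbf v}(\xi)=\frac1r\Big(\log|\det\mathbf v|-\sum_i\log|\xi(v_i)|\Big),\qquad H=\max_{\mathbf v}H_{\mathbf v}.
\]
By Hadamard's inequality, $H_{\mathbf v}(\xi)=H(\xi)$ exactly when $\mathbf v$ is orthogonal for the norm, that is, when $\xi$ lies over the apartment of $\mathbf v$. The building is locally finite, so $H$ is a psh weight on $\omega$. It is invariant under $\SL_r(F)$.

We also have the psh function
\[
E(\xi)=H(\xi)+\log\max_i|\xi_i|,
\]
which is invariant under $\SL_r(\CO)$. Choose a basis of $\CO^r$ which is orthogonal for $\xi$. Then $E(\xi)$ is the maximum of the numbers $\log|\xi(v_i)|$ minus their mean. Hence $E\geq0$, and $E$ is proper.

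The next lemma is a form of the ampleness of the dualising sheaf on the standard formal model of $\Omega^r$, compare \cite{Mustafin}.

\begin{Lem}\label{ample}
On any relatively compact open subset of $\Omega^r$, the weight $NH-E$ is psh for all large integers $N$.
\end{Lem}

\begin{proof}
On the apartment of $\mathbf v$ use the coordinates $x_i=\log|\xi(v_i)|$. The walls are given by $x_i-x_j\in\mathbb Z$, and $\log|\xi(\sum c_iv_i)|=\max(x_i+\log|c_i|)$. So $E$, and all the functions $H+\log|\xi(v)|$, come from functions on the building which are affine on every chamber.

Let $\mathcal C$ be a finite set of closed chambers covering the image of our open set. Over $\sigma\in\mathcal C$, the function $E$ agrees with a function $E_\sigma=c_0+\sum c_i\log|\xi(v_i)|$, where the $c_i$ are rational and $c_1+\cdots+c_r=0$. As the building is thick, we can choose finitely many apartments containing $\sigma$ such that every vertex of $\mathcal C$ outside $\sigma$ is missed by one of them. Let $H_\sigma$ be the mean of the corresponding $H_{\mathbf v}$.

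The function $H-H_\sigma$ vanishes on $\sigma$ and is positive at the other vertices of $\mathcal C$. So for large $N$ we have $N(H-H_\sigma)\geq E-E_\sigma$ at all vertices, and therefore on all chambers of $\mathcal C$, with equality on $\sigma$. This says that $NH-E=\max_\sigma(NH_\sigma-E_\sigma)$, which is psh.
\end{proof}

Thus on compact sets we may bound any factor $\ddc E$ in a product by $N\ddc H$.

\subsection{Behaviour at the cusps}\label{cusps}

Let $M$ and $\Lambda$ be as in \S\ref{unif}. Define a psh weight $P$ on $\omega$ over $\overline M$, and two functions on $M^\an$, by
\[
P=\max_v\log|u_v|,\qquad D=P-H,\qquad R=P-\mathop{\rm mean}_v\log|u_v| .
\]
For $g\in\SL_r(F)$ put $d(g)=-\log\min_{0\neq v\in\Lambda}\|vg\|$, with the maximum norm on $F^r$. By Mahler's criterion, $d$ is bounded below and proper on $\Gamma_M\bs\SL_r(F)$. By Siegel's mean value formula, the volume of $\{d\geq b\}$ in this quotient decays exponentially with $b$. See \cite{Harder,Weil} for these facts.

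\begin{Lem}\label{depth}
\begin{enumerate}
\item $D(g\xi)=d(g)+O(1)$, uniformly for $g\in\SL_r(F)$ and $\xi$ in a compact set. In particular $D$ is bounded below and proper on $M^\an$.
\item $R+1\gg q^{D}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $z\neq0$ have minimal absolute value in its class modulo $\xi(t\Lambda)$. The product expansion of the exponential gives
\begin{equation}\label{exp}
|\exp_\xi(z)|=|z|\prod_{\lambda\in\xi(t\Lambda),\ 0<|\lambda|\leq|z|}|z/\lambda| .
\end{equation}
This is at least $|z|$. Equality holds for a shortest non-zero vector of $\xi(\Lambda)$, and such a vector does not lie in $\xi(t\Lambda)$. Hence $P(\xi)=-\log\min_{0\neq v\in\Lambda}|\xi(v)|$. This proves (1), because $H$ is invariant and $\SL_r(F)$ acts cocompactly on $\Omega^r$.

For (2), scale $\xi$ so that $P(\xi)=0$. Choose a shortest representative of each non-zero class in $\xi(\Lambda)/\xi(t\Lambda)$, and let $z$ be the longest of them. The representatives span a module of rank $r$, and non-zero determinants of vectors in $\Lambda$ are bounded away from zero. So $D=-H\leq\log|z|+O(1)$. Counting the multiples of a shortest vector by elements of $tA$ in (\ref{exp}), we find $\log|\exp_\xi(z)|+1\gg|z|$. Finally, $R$ is the mean of a fixed number of non-negative quantities, one of which is $\log|\exp_\xi(z)|$.
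\end{proof}

Replacing $\Lambda$ by a scalar multiple adds a constant to $D$, so we may and do assume that $D\geq0$.

The weight $H$ descends to a psh weight on $M^\an$. Indeed, the quotient is locally by a finite group, and we can replace a stable set of defining sections by its elementary symmetric functions. Since $D$ is proper,
\[
H_b=\max(H,P-b)
\]
extends to a psh weight on $\overline M$. It satisfies $|H_b-P|\leq b$, and equals $H$ where $D<b$.

\subsection{The join}\label{join}

We use the ruled join, as in the classical proof of B\'ezout's theorem \cite[\S8.4]{Fulton}. Let $J\to\Omega^r\times\Omega^r$ be the bundle of lines in $\omega^\vee\oplus\omega'^\vee$, where $\omega$ and $\omega'$ come from the two factors. Let $\CL=\CO_J(1)$. A non-zero vector of $\CL^\vee$ is a non-zero pair $(\alpha,\beta)\in\omega^\vee\oplus\omega'^\vee$. A section $e$ of $\omega^k$ gives sections $e(\alpha)$ and $e(\beta)$ of $\CL^k$. Two psh weights $\phi,\phi'$ on $\omega,\omega'$ give a psh weight $\max(\phi(\alpha),\phi'(\beta))$ on $\CL$.

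Taking the product over $j$, we obtain a proper $G^2$-equivariant map $\pi:\CJ\to\CX$ with fibres $(\BP^1)^m$, and line bundles $\CL_1,\ldots,\CL_m$. We identify functions, weights and subsets on $\CX$ with their pull-backs to $\CJ$ when no confusion can arise. The same construction applies over the product of the varieties $\overline M_j$ and $\overline M{}'_j$.

The weights $H$, $P$ and $H_b$ on the factors give tuples $H^J$, $P^J$ and $H_b^J$ of psh weights on $\CL_1,\ldots,\CL_m$. For any such tuple $\phi=(\phi_j)$ we write
\[
\Theta(\phi)=\bigwedge_{j=1}^m(\ddc\phi_j)^{r_j},
\]
a product of degree $n+m$.

From now on $\omega$ denotes the tensor product of the bundles on all $2m$ factors of $\CX$. Similarly $H,H_b,P,E,D,R$ and $d$ denote the sums over these factors. By Lemma \ref{depth},
\begin{equation}\label{RD}
R+2m\gg q^{D/2m}.
\end{equation}

Let $\Gamma'\subset G^2$ be discrete, with cutoff $\kappa'$. For a $\Gamma'$-invariant measure $\nu$ and an invariant Borel set $\mathcal S$ we write $\nu(\Gamma'\bs\mathcal S)=\int_{\mathcal S}\kappa'\,d\nu$. For measures pulled back from the modular varieties, this is the mass computed downstairs, by (M4).

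Until the end of \S\ref{proofBezout} we fix a subvariety $Z\subset S\times S'$ of dimension $n$.

\begin{Prop}\label{volume}
The measure $(\ddc H)^n$ has finite mass on $\Gamma\bs\tZ$. Every product of degree $n+m$ formed from the weights $H$ and $H^J_j$ has finite mass on $\Gamma\bs\pi^{-1}\tZ$. The mass of $\Theta(H^J)$ is $B(Z)$.
\end{Prop}

\begin{proof}
On $\{D<b\}$ we may replace $H$ and $H^J$ by $H_b$ and $H_b^J$. So (M5) bounds the masses of this set independently of $b$, which proves finiteness.

Let $W$ be the join over $\overline Z$, and let $\nu_b=\Theta(H_b^J)$ on $W$. The push-forward of $c_1(\CL_j)^{r_j}$ along its $\BP^1$-bundle is the Segre class $\sum_{k+l=r_j-1}c_1(\omega_j)^kc_1(\omega_j')^l$. So $\nu_b$ has mass $B(Z)$. By (M1) the integral $\int_WR\,\Theta(P^J)$ is finite, and Lemma \ref{heights} gives $\int R\,d\nu_b=O(b)$. By (\ref{RD}), the mass of $\nu_b$ outside $\{D<b\}$ tends to zero. On $\{D<b\}$ it agrees with $\Theta(H^J)$.
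\end{proof}

\section{Averaging over translates}\label{S5}

\subsection{Averaged measures}

Give $G^2$ the product Haar measure, and put $\CX_a=\{E<a\}\subset\CX$. We always take $a$ so large that $\CX_a$ meets every $G^2$-orbit. The action is proper, and $\CX_a$ is invariant under a compact open subgroup. So the volume of $\{k\in G^2:x\in k\CX_a\}$ lies between two positive constants, independently of $x$. For $\Gamma',\nu,\mathcal S$ as in \S\ref{join}, unfolding gives
\begin{equation}\label{cover}
\int_{\Gamma'\bs G^2}\nu(\mathcal S\cap k\CX_a)\,dk\ \asymp_a\ \nu(\Gamma'\bs\mathcal S).
\end{equation}

For a product $\Phi$ of degree $n+m$ on $\CJ$ we define a measure on $\CJ$ by
\[
\av\Phi=\int_{G^2/\Gamma}\Phi|_{\pi^{-1}(g\tZ)}\,dg .
\]
All our line bundles are $G^2$-equivariant. On a compact set, a psh weight is invariant under an open subgroup of $G^2$, because a small perturbation of the defining sections does not change their maximum. So the integrand depends continuously on $g$. Clearly $\av{k^*\Phi}=k^*\av\Phi$ for $k\in G^2$.

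Suppose that $\Phi$ is $G^2$-invariant, and let $f\geq0$ be a Borel function on $\CX$. Unfolding gives
\[
\int f\,d\av\Phi=\int_{\pi^{-1}\tZ}\kappa(z)\Big(\int_{G^2}f(gz)\,dg\Big)\Phi(z).
\]
So $\av\Phi$ is locally finite for the products in Proposition \ref{volume}. Taking for $f$ a cutoff for a lattice $\Gamma'\subset G^2$, we get
\begin{equation}\label{total}
\av{\Theta(H^J)}(\Gamma'\bs\CX)=B(Z)\vol(\Gamma'\bs G^2).
\end{equation}
The same unfolding shows that the function
\[
V_a(g)=\int_{g\tZ\cap\CX_a}(\ddc H)^n
\]
is integrable on $G^2/\Gamma$.

\begin{Lem}\label{poly}
For every $a$ there is an $a'$ with the following property. Let $k\in G^2$, and let $\Phi$ be a product of degree $n+m$ of psh weights on the bundles $\CL_j$ or $\omega^l$, with $l\geq0$. Suppose that over $k\CX_{a'}$ each weight differs by at most $b$ from $H_j^J$, respectively $lH$. Then
\[
\av\Phi(k\CX_a)\ll b^{n+m},
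\]
with a constant depending only on $a$, $Z$ and the line bundles. In particular, $\av\Phi$ is locally finite for any psh weights on these bundles.
\end{Lem}

\begin{proof}
By equivariance we may take $k=1$. On $W=\pi^{-1}(g\tZ)$, apply Lemma \ref{CLN}.1 to each factor of $\Phi$ in turn. This bounds $\mu(W,\Phi,a)$ by $O(b^{n+m})$ times a finite sum of terms $\mu(W,\Phi',a')$, where $a'=a+2(n+m)$ and $\Phi'$ involves only $H$ and the $H_j^J$. By Lemma \ref{ample} we may replace $\ddc E$ by a multiple of $\ddc H$ in these terms. Their integrals over $g$ are then finite, as we have just seen.
\end{proof}

\subsection{Translations}

The bound of Lemma \ref{poly} deteriorates as the weights become singular. The next one does not.

The affine coordinates $\xi_i/\xi_r$ on the factors give an open embedding $(z_1,\ldots,z_{2n}):\CX\hookrightarrow\BA^{2n,\an}$. The translations $z\mapsto z+c$ with $c\in\CO^{2n}$ form a subgroup of $G^2$ which preserves $E$. We give $\CO$ its Haar probability measure.

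\begin{Lem}\label{L2}
For every $a$ there are $a'$ and $C$ with the following property. Let $Y\subset\CX$ be a closed analytic subset of pure dimension $n$, and let $\Phi$ be a product of degree $n+m$ on $\CJ$. Let $N(c)$ be the mass of $\Phi|_{\pi^{-1}(Y+c)}$ over $\CX_a$. Then
\[
\|N\|_{L^2(\CO^{2n})}\leq C\int_{Y\cap\CX_{a'}}(\ddc H)^n\cdot\int_{\pi^{-1}\CX_{a'}}\Phi\wedge(\ddc H)^n .
\]
\end{Lem}

\begin{proof}
On $W_0=Y\times\CJ$ use the proper psh function $E(y)+E(\pi x)$. Put $f_i(y,x)=z_i(\pi x)-z_i(y)$, and
\[
W_k=\{f_1=c_1,\ldots,f_k=c_k\},\qquad N_k(c_1,\ldots,c_k)=\mu\big(W_k,\Phi,2a+2(2n-k)\big).
\]
The $f_i$ belong to a system of relative coordinates for $W_0\to Y$. So $W_{k+1}$ is the divisor of $f_{k+1}-c_{k+1}$ on $W_k$. We have $W_{2n}\cong\pi^{-1}(Y+c)$ and $N_{2n}=N$. Each $N_k$ is locally constant, since changing $c$ amounts to translating $\Phi$.

By Lemma \ref{CLN}.2,
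\[
N_{k+1}\leq\int\big|\log|f_{k+1}-c_{k+1}|\big|\,d\nu,
\]
where $\nu$ has mass $2N_k$ and does not depend on $c_{k+1}$. On the support of $\nu$, the function $|f_{k+1}|$ is bounded in terms of $a$.

Now let $x$ be an element of any valued extension of $F$, and let $l\geq0$. The set $\{c\in\CO:|x-c|\leq q^{-l}\}$ lies in one coset of $T^{-l}\CO$, so its measure is at most $q^{-l}$. Hence $c\mapsto\log|x-c|$ is bounded in $L^2(\CO)$, uniformly for bounded $x$. Minkowski's inequality gives
\[
\int_\CO N_{k+1}^2\,dc_{k+1}\ll N_k^2 .
\]
By induction $\|N\|_{L^2}\ll N_0$. Finally, (M4) and Lemma \ref{ample} bound $N_0$ by the stated product, with $a'=2a+4n$.
\end{proof}

\begin{Lem}\label{generic}
Let $Y$ be as above and $h\in G$. For almost all $c\in\CO^{2n}$, the set $(Y+c)\cap\Delta_h$ is discrete.
\end{Lem}

\begin{proof}
Cover $Y$ by countably many affinoid domains, and let $W$ be one of them. By semicontinuity of fibre dimension, the set of $c$ for which $(W+c)\cap\Delta_h$ has positive dimension is closed.

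Write $c=(c',c'')\in\CO^n\times\CO^n$ and fix $c'$. The intersection is isomorphic to the fibre over $c''$ of the map $f:W\to\BA^{n,\an}$ given by $f(x,y)=h(x+c')-y$. For all but finitely many $c''_1$, the set $\{f_1=c_1''\}$ has dimension at most $n-1$. For such $c_1''$ and all but finitely many $c''_2$, the dimension drops again, and so on. Fubini's theorem completes the proof.
\end{proof}

\section{The diagonal for $\Fq[T]$}\label{S6}

\subsection{Equations}

We now apply \S\ref{unif} and \S\ref{cusps} to the ring $A_0=\Fq[T]$, with level $T$ and with $\Lambda$ a scalar multiple of $A_0^r$. {\em In this section and the next, $u_v,P,H_b,D,R$ and $d$ refer to these data.} The variety $Z$ and the group $\Gamma$ are unchanged.

First consider one factor of rank $r$. The Drinfeld $A_0$-module attached to $\xi$ sends $T$ to
\[
TX\prod_{0\neq v\in\Fq^r}(1-u_vX)=T\big(X+e_1X^q+\cdots+e_{r-1}X^{q^{r-1}}\pm e_r^{q-1}X^{q^r}\big).
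\]
Here $e_r$ is the product of the $u_v$ over those $v$ whose last non-zero entry is $1$. Thus $1/e_r$ is the Moore determinant of the given basis of the $T$-torsion. Each $e_i$ is a homogeneous polynomial in the $u_v$. Its degree is $w_i=q^i-1$ for $i<r$, and $w_r=(q^r-1)/(q-1)$. The Newton polygon shows that
\begin{equation}\label{Pe}
P=\max_{1\leq i\leq r}\frac1{w_i}\log|e_i|,\qquad\text{and clearly}\qquad R=P-\frac1{w_r}\log|e_r| .
\end{equation}

\begin{Lem}\label{equations}
The subspace of $J$ defined by the $r$ equations $e_i(\alpha)=e_i(\beta)$ is reduced. It is a disjoint union, indexed by $\gamma\in\SL_r(A_0)$, of sections of $J$ over the graphs of the $\gamma$.
\end{Lem}

\begin{proof}
As $e_r$ has no zeros, $\alpha$ and $\beta$ are both non-zero on this subspace. So they correspond to points $\xi,\eta$ of the affine cone over $\Omega^r$.

The map $e=(e_i)$ from this cone to $\BA^{r,\an}$ is \'etale. Indeed, the uniformisation is \'etale, the $T$-torsion points are the roots of a separable polynomial, and $q-1$ is prime to the characteristic. So the locus $e(\xi)=e(\eta)$ is \'etale over the cone.

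The equations say first that $\xi$ and $\eta$ define the same Drinfeld module, so that $\eta=\gamma\xi$ for a unique $\gamma\in\GL_r(A_0)$. The equality of the Moore determinants then says that $\det\gamma=1$. Dividing by simultaneous scaling gives the result.
\end{proof}

\subsection{Thickening}

Let $\Sigma=\prod_j\SL_{r_j}(A_0)\subset G$, let $\Sigma(T)$ be its principal congruence subgroup of level $T$, and put $\Gamma_0=\Sigma(T)^2$. On the $j$-th factor of $\CJ$ define
\[
\delta_j=\max_{1\leq i\leq r_j}\frac1{w_i}\log|e_i(\alpha_j)-e_i(\beta_j)|,\qquad \phi_j^s=\max(\delta_j,P_j^J-s).
\]
The $\phi^s_j$ are $\Gamma_0$-invariant psh weights. They extend to the compactified quotient, and $P_j^J-s\leq\phi_j^s\leq P^J_j$. Put $\Theta_s=\Theta(\phi^s)$, and define the {\em tube}
\[
\CT_s=\{\delta_j\leq P_j^J-s\text{ for all }j\}\subset\CJ .
\]
Near a point outside $\CT_s$, some $\phi_j^s$ is the maximum of $r_j$ terms. So by (M2), every product containing $\Theta_s$, on any subspace of $\CJ$, is supported in $\CT_s$.

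Let $\theta_s$ be the measure $\Theta_s\wedge(\ddc H)^n$ on $\CJ$.

\begin{Lem}\label{tail}
The masses $\theta_s(\Gamma_0\bs\CX)$ are bounded. Moreover $\theta_s(\Gamma_0\bs\{D\geq b\})\to0$ as $b\to\infty$, uniformly in $s$.
\end{Lem}

\begin{proof}
We work on the compactified quotient of $\CJ$, whose boundary carries no mass by (M1). We claim that $R=0$ on the support of $\Theta_s\wedge(\ddc P)^n$.

Let $P_j,P_j'$ be the summands of $P$ belonging to the $j$-th pair of factors. The tube lies in the open set where $\delta_j<P_j^J$ for all $j$. There (\ref{Pe}) gives $P_j(\alpha_j)=P_j'(\beta_j)$. In particular $\alpha_j$ and $\beta_j$ are non-zero, and $\ddc P_j=\ddc P_j'$. Since $(\ddc P_j)^{r_j}=0$ by (M2), our measure is a constant multiple of
\[
\Theta_s\wedge\bigwedge_j(\ddc P_j)^{r_j-1}.
\]
By (M2) again, all $r_j$ terms in the expression (\ref{Pe}) for $P_j(\alpha_j)$ are equal on its support. As $\delta_j<P_j^J$, we also get $|e_{r_j}(\beta_j)|=|e_{r_j}(\alpha_j)|$. The claim now follows from (\ref{Pe}).

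Lemma \ref{heights} and (M5) therefore give
\[
\int(R+2m)\,\Theta_s\wedge(\ddc H_b)^n\ll b,
\]
uniformly in $s$. With (\ref{RD}) we obtain $\theta_s(\Gamma_0\bs\{b-1\leq D<b\})\ll bq^{-b/2m}$. Now sum over $b$.
\end{proof}

\begin{Prop}\label{mass}
\begin{enumerate}
\item $\av{\Theta_s}(\Gamma_0\bs\CX)=B(Z)\vol(\Gamma_0\bs G^2)$ for every $s$.
\item $\av{\Theta_s}(\Gamma_0\bs\{D\geq b\})\to0$ as $b\to\infty$, uniformly in $s$.
\end{enumerate}
\end{Prop}

\begin{proof}
{\bf (1)} Fix $s$. By (\ref{total}) it suffices to compare $\Theta_s$ with $\Theta(H^J)$. Put
\[
\psi=\max(P,H+b+1)-\max(P,H+b).
\]
This $\Gamma_0$-invariant function takes values in $[0,1]$. It equals $1$ where $D\leq b$, and vanishes where $D\geq b+1$.

To integrate by parts, we first write $\psi=\sum_{\gamma\in\Gamma_0}\psi'\circ\gamma$ with $\psi'$ of compact support. Choose $a$ such that $\Gamma_0\CX_a$ contains the support of $\psi$. As $\Gamma_0$ is residually finite, it has a normal subgroup $\Gamma_1$, of finite index $l$, under which the translates of the support of $\chi_a$ are disjoint. Let $\rho_1,\ldots,\rho_l$ be the translates of $\chi_a$ by coset representatives, and put
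\[
\sigma_i=\sum_{k\leq i}\sum_{\gamma\in\Gamma_1}\rho_k\circ\gamma,\qquad \psi_i=\min(\psi,\sigma_i)-\min(\psi,\sigma_{i-1}).
\]
The $\psi_i$ are $\Gamma_1$-invariant with sum $\psi$, and $0\leq\psi_i\leq\sum_{\gamma\in\Gamma_1}\rho_i\circ\gamma$. So we may take $\psi'=\frac1l\sum_i\min(\psi_i,\rho_i)$. Only finitely many translates of $\chi_a$ affect $\psi'$. Hence $l\psi'$ is a difference of psh weights on a power of $\omega$, and the integrals below converge absolutely by Lemma \ref{poly}.

The difference $\Theta_s-\Theta(H^J)$ is a sum of $n+m$ expressions $\ddc f\wedge\Phi$. Here $f=\phi_j^s-H_j^J$ for some $j$, and $\Phi$ is a product formed from the weights $\phi_i^s$ and $H_i^J$. Apply (M3) to $\psi'$ and $f$ on each $\pi^{-1}(g\tZ)$, integrate over $g$, and sum over $\Gamma_0$. This gives
\begin{equation}\label{parts}
\int_{\Gamma_0\bs\CJ}\psi\,d\av{\ddc f\wedge\Phi}=\int_{\Gamma_0\bs\CJ}f\,d\av{\ddc\psi\wedge\Phi}.
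\end{equation}

The measure on the right is supported on $\mathcal S=\{b\leq D\leq b+1\}$, and $|f|\leq s+D$ everywhere. Let $a$ now be fixed independently of $b$, with $a'$ as in Lemma \ref{poly}. If $k\CX_a$ meets $\mathcal S$, then Lemma \ref{depth} shows that $d(k)=b+O(1)$ and that $D=b+O(1)$ on $k\CX_{a'}$. There the weights in $\Phi$, and the two weights defining $\psi$, differ from the invariant ones by $O(b)$. By Lemma \ref{poly} and (\ref{cover}), the right side of (\ref{parts}) is
\[
O\Big(b^{n+m+1}\vol\{k\in\Gamma_0\bs G^2:d(k)\geq b-O(1)\}\Big).
\]
This volume decays exponentially. Letting $b\to\infty$ proves (1).

\medskip
{\bf (2)} The measure on $G^2/\Gamma$ is invariant under the translations $\CO^{2n}$. So in the definition of $\av\Phi$ we may replace $g\tZ$ by $g\tZ+c$, and integrate over $c$ as well. Apply Lemma \ref{L2} to $Y=g\tZ$ and $\Phi=k^*\Theta_s$. Since $V_{a'}$ is integrable and $H$ is invariant, we obtain
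\[
\av{\Theta_s}(k\CX_a)\ll\theta_s(k\CX_{a'}),
\]
uniformly in $k\in G^2$ and in $s$. The oscillation of $D$ on $k\CX_{a'}$ is bounded independently of $k$. So two applications of (\ref{cover}) give
\[
\av{\Theta_s}(\Gamma_0\bs\{D\geq b\})\ll\theta_s(\Gamma_0\bs\{D\geq b-O(1)\}),
\]
and Lemma \ref{tail} applies.
\end{proof}

\section{Proof of the main results}\label{S7}

We will twice use the following fact \cite[\S3.1]{Berkovich}. If a point is isolated in its fibre under a morphism of analytic spaces without boundary, then the morphism is finite between arbitrarily small open neighbourhoods of the point and of its image.

\subsection{B\'ezout's theorem on average}\label{proofBezout}

\begin{proof}[Proof of Theorem \ref{MainBezout}]
Let $w$ be the product of all the degrees $w_i$, over all $m$ factors.

First let $Y\subset\CX$ be a closed analytic subset of pure dimension $n$ such that $Y\cap\Delta_\gamma$ is discrete for all $\gamma\in\Sigma$. We claim that for every continuous, compactly supported function $f$ on $\CX$,
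\begin{equation}\label{limit}
\lim_{s\to\infty}\int_{\pi^{-1}Y}f\,\Theta_s=\frac1w\sum_{\gamma\in\Sigma}\ \sum_{y\in Y\cap\Delta_\gamma}f(y)\,i(y;Y\cdot\Delta_\gamma).
\end{equation}
Over a compact subset of $\CX$, the compact sets $\CT_s\cap\pi^{-1}Y$ decrease to a finite set. By Lemma \ref{equations}, its points $x$ correspond to the pairs $(\gamma,y)$.

Trivialise the $\CL_j$ near such a point $x$. As $x$ is a $\Cinf$-point, each $P_j^J$ is equal to a constant $p_j$ near it. The $n+m$ functions $x_{ij}=e_i(\alpha_j)-e_i(\beta_j)$ define a finite map from a small neighbourhood of $x$ in $\pi^{-1}Y$ onto a polydisc. Its degree is the multiplicity of the ideal they generate. By Lemma \ref{equations}, this ideal is generated by the equations of $\Delta_\gamma$ and by coordinates on the fibres of $\pi$. So the degree is $i(y;Y\cdot\Delta_\gamma)$. On this neighbourhood $\Theta_s$ is the pull-back of
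\[
\bigwedge_j\Big(\ddc\max\big(\max_i\tfrac1{w_i}\log|x_{ij}|,\ p_j-s\big)\Big)^{r_j}.
\]
This measure on $\BA^{n+m,\an}$ has mass $1/w$, as one sees from (M4) and (M5) after raising the coordinates to suitable powers. Its support shrinks to the origin as $s\to\infty$. Now (M4) gives (\ref{limit}).

Next we average. For every $g$, Lemma \ref{generic} shows that (\ref{limit}) holds with $Y=g\tZ+c$ for almost all $c\in\CO^{2n}$. By Lemmas \ref{L2} and \ref{tail}, the integrals on its left side have $L^2$ norm $O(V_{a'}(g))$ as functions of $c$, uniformly in $s$. They are thus uniformly integrable, and we may integrate (\ref{limit}) over $c$. By dominated convergence we may then integrate over $g$. Hence
\[
\lim_{s\to\infty}\int f\,d\av{\Theta_s}=\frac1w\int_{G^2/\Gamma}\sum_{\gamma\in\Sigma}\ \sum_{y}f(y)\,i(y;g\tZ\cdot\Delta_\gamma)\,dg,
\]
where $y$ runs over the isolated points of $g\tZ\cap\Delta_\gamma$. By Proposition \ref{mass}.2, this remains true when $f$ is a cutoff $\kappa_0$ for $\Gamma_0$. By Proposition \ref{mass}.1, the left side is then $B(Z)\vol(\Sigma(T)\bs G)^2$.

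It remains to unfold the right side. For $g=(g_1,g_2)$ we have $g^{-1}\Delta_\gamma=\Delta_{g_2^{-1}\gamma g_1}$. Use $\kappa$ to replace the integral over $G^2/\Gamma$ by one over $G^2$, and then $\kappa_0$ to replace this by one over $\Gamma_0\bs G^2$. We obtain
\[
\frac1w\int_{\Gamma_0\bs G^2}\sum_{\gamma\in\Sigma}I_Z(g_2^{-1}\gamma g_1)\,dg
=\frac{[\Sigma:\Sigma(T)]}{w}\,\vol(\Sigma(T)\bs G)\int_GI_Z(h)\,dh .
\]
(The function $I_Z$ is measurable, by the next lemma.) This proves the theorem, with $C_G=w\vol(\Sigma\bs G)$.
\end{proof}

\subsection{Density}

\begin{Lem}\label{move}
Let $\dim Z=n$. Then $I_Z$ is lower semicontinuous. If it is not identically zero, then the typical points are Zariski-dense in $Z$.
\end{Lem}

\begin{proof}
Let $\mathbf G=\prod_j\SL_{r_j}$, acting on $\prod_j\BP^{r_j-1}$, and put
\[
\mathcal I=\{(x,y,h)\in\tZ\times\mathbf G^\an:y=hx\}.
\]
This is a locally trivial bundle over $\tZ$, with smooth fibres of dimension $\dim\mathbf G-n$. So it has pure dimension $\dim\mathbf G$.

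Let $z$ be an isolated point of $\tZ\cap\Delta_{h_0}$, with $h_0\in G$. The projection $\mathcal I\to\mathbf G^\an$ restricts to a finite map $U\to U'$. Here $U$ is an arbitrarily small neighbourhood of $(z,h_0)$, and $U'$ is a polydisc around $h_0$ in coordinates defined over $F$. The map is surjective, of degree $i(z;\tZ\cdot\Delta_{h_0})$. The intersection multiplicities in each of its fibres add up to this degree. As $\kappa$ is continuous, this proves lower semicontinuity.

Let $Z_1\subsetneq Z$ be Zariski-closed. Its preimage in $U$ has dimension less than $\dim\mathbf G$, and so maps onto a proper closed analytic subset of $U'$. Such a subset cannot contain all the $F$-points of $U'$. Since $\mathbf G(K)$ is dense in $G$, some $h\in\mathbf G(K)\cap U'$ lies outside it. Any point of $U$ above $h$ gives a typical point of $Z\smallsetminus Z_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainDensity}]
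Clearly (3) implies (2).

Assume (2), and let $z\in\tZ\cap\Delta_h$ lift a typical point. Put $n_I=\sum_{j\in I}(r_j-1)$. In $\tZ$, the fibre through $z$ of the projection to the factors in $I$ has dimension at least $\dim Z-\dim\pr_I(Z)$ at $z$. On this fibre $\Delta_h$ is defined by $n-n_I$ equations. Hence
\[
\dim Z-n\geq\dim Z-\dim\pr_I(Z)-(n-n_I),
\]
which is (1).

Assume (1), and suppose first that $\dim Z=n$. The sections $u_v$ of \S\ref{unif} and the Segre embedding give an injective morphism from each $M_j\times M_j'$ to a projective space. By \cite[Theorem A]{CCLMZ}, the multidegree of type $(n_1,\ldots,n_m)$ of an irreducible variety of dimension $\sum n_j$ in a product of projective spaces is positive if and only if, for every $I$, its projection to the factors in $I$ has dimension at least $\sum_{j\in I}n_j$. Therefore
\[
\overline Z\cdot\prod_j\big(c_1(\omega_j)+c_1(\omega_j')\big)^{r_j-1}>0 .
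\]
This expression and $B(Z)$ are positive combinations of the same non-negative intersection numbers. So $B(Z)>0$, and (3) follows from Theorem \ref{MainBezout} and Lemma \ref{move}.

If $\dim Z>n$, we use induction on $\dim Z$. Let $Z_1\subsetneq Z$ be closed. By Bertini's theorem, a general hyperplane section $Z'$ of $Z$ is irreducible and is not contained in $Z_1$. Moreover
\[
\dim\pr_I(Z')=\min\big(\dim\pr_I(Z),\,\dim Z-1\big)
\]
for all $I$, so $Z'$ satisfies (1). It therefore has a typical point outside $Z_1$. As $Z'$ is cut out in $Z$ by one equation, this point is also typical for $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Pairs}]
For (1), take $m=1$ and $Z=X\times Y$. For (2), let $A'$ be the integral closure of $A$ in $K'$. Restriction from $A'$ to $A$ gives an injective morphism from the moduli space of rank $r'$ Drinfeld $A'$-modules to that of rank $r$ Drinfeld $A$-modules \cite[\S3]{Breuer}. Let $Y$ be the closure of the image of one component. It has dimension $r'-1$, and the morphism is proper for admissible levels by loc.\ cit., so every point of $Y$ has endomorphisms by $A'$. Now apply (1).
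\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Corollary \ref{Count}]
Here $m=1$ and $G=\SL_r(F)$. Applying Theorem \ref{MainBezout} to the product of $M$ and a point, we find $C_G\deg M=\vol(\Gamma_M\bs G)$.

Now let $Z=X\times Y$, so that $B(Z)=\deg X\cdot\deg Y$. The function $\bar I(g)=\sum_{\gamma\in\Gamma_M}I_Z(\gamma g)$ on $\Gamma_M\bs G$ is non-negative and lower semicontinuous. Its mean value is $\deg X\cdot\deg Y/\deg M$. Since $\kappa$ sums to one over each orbit of $\Gamma_M\times\Gamma_M$, we have
\[
N(h)=\sum_{g\in\Gamma_M\bs\Gamma_Mh\Gamma_M}\bar I(g).
\]
It thus suffices to know that the sets $\Gamma_M\bs\Gamma_Mh\Gamma_M$ become equidistributed in $\Gamma_M\bs G$. We recall the standard argument.

By strong approximation, $\Gamma_M[1/\Fl]$ is a lattice in $G\times\SL_r(K_\Fl)$ with dense projections. So $\SL_r(K_\Fl)$ acts ergodically on the quotient. Let $f$ be a locally constant, compactly supported function on $\Gamma_M\bs G$. It is right invariant under a compact open subgroup of $G$. Its mean over $\Gamma_M\bs\Gamma_Mh\Gamma_M$ is therefore a fixed matrix coefficient of this action, evaluated at $h\in\SL_r(K_\Fl)$. As $\deg T_h\to\infty$, the element $h$ leaves every compact subset of $\SL_r(K_\Fl)$. By the Howe-Moore theorem \cite{HM}, the matrix coefficient tends to the mean value of $f$.
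\end{proof}

\end{document}
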